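\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\X{\mathfrak X}
\def\K{\mathcal K}
\def\U{\mathcal U}
\def\M{\mathcal M_G}
\def\Me{\mathcal M^{\mathsf e}_G}
\def\A{\mathsf A}
\def\eps{\varepsilon}
\def\supp{\mathsf{supp}}
\def\Per{\mathsf{Per}}
\def\Sub{\mathsf{Sub}}
\def\one{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}

\title[Pure strictly uniform models of amenable group actions]{Pure strictly uniform models of amenable group actions with arbitrary stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Downarowicz and Weiss proved that, outside a periodic exception, every measure automorphism has a strictly uniform model which is pure, that is, carries only ergodic measures from a prescribed full set of components. We treat all measure-preserving actions of countable amenable groups, free or not. Such an action has a uniform model if and only if the stabilizers of almost every ergodic component satisfy a majorization condition. It then has a zero-dimensional strictly uniform model which is pure except for one added fixed point, and for free actions this point is not needed. In the ergodic case we obtain the exact range of the Jewett--Krieger theorem for amenable groups. We also determine the exact periodic exception for automorphisms, and show that amenability cannot be omitted.
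\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Jewett \cite{J} and Krieger \cite{Kr}, every ergodic automorphism is isomorphic to a homeomorphism which is \emph{strictly ergodic}, i.e.\ minimal and uniquely ergodic. Hansel \cite{H} found the non-ergodic counterpart. Every automorphism has a \emph{strictly uniform} model: a union of strictly ergodic sets on which the ergodic averages of continuous functions converge uniformly. Downarowicz and Weiss \cite{DW2} added \emph{purity}. Except in a purely periodic case, all ergodic measures of their model come, without repetition, from a full set of ergodic components chosen in advance.

For other amenable groups, the positive results known to us concern free actions. The Jewett--Krieger theorem for free ergodic actions is due to Rosenthal, whose proof was never published. Weiss \cite{W} has derived it from the theorem of Frej and Huczek \cite{FH} on faces of simplices of invariant measures. Freeness cannot simply be dropped, since Glasner and Weiss \cite{GW} found an ergodic action of the lamplighter group with no minimal model.

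In this paper we assume neither ergodicity nor freeness. We show that there is exactly one obstruction to the existence of a uniform model, and that it can be read from the distribution of the stabilizers. When it is absent, there is a strictly uniform model which is pure up to one fixed point. Free actions have models which are pure in the full sense. The main work lies in the ergodic non-free case, where we replace tilings by minimal cuts. The passage to non-ergodic actions is then made by measurable selection.

Section \ref{sec2} contains the formulation of the main theorem, examples and tools. The models are built in Section \ref{sec3}. It ends with a correction of the periodic exception stated in \cite{DW2} and with examples which mark the limits of the theorem.

\section{Pure models and stabilizers; terminology and tools}\label{sec2}

\subsection{Topological models of measure-preserving actions}

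Except in Example \ref{freegroup}, $G$ is a countably infinite amenable group with unit $e$ and a two-sided F\o lner sequence $(F_n)$. We write $\A_nf=|F_n|^{-1}\sum_{g\in F_n}f\circ g$. A \emph{system} is a compact metric space $Y$ on which $G$ acts by homeomorphisms. Its invariant and its ergodic probability measures form the sets $\M(Y)$ and $\Me(Y)$. We use three consequences of amenability without comment: the mean ergodic theorem, the invariance of limits of empirical measures along $(F_n)$, and the lifting of invariant measures through factor maps.

A measure-preserving action will always be presented as a system $X$ with a measure $\mu\in\M(X)$. Its ergodic decomposition is denoted by $\xi$. The action is \emph{free} if the stabilizer $G_x$ is trivial for almost every $x$. A system $Y$ is a \emph{model} of $\mu$ if some measure in $\M(Y)$ is isomorphic to $\mu$. It is \emph{uniform} if $\A_nf$ converges uniformly for every $f\in C(Y)$. For $G=\Z$ the next fact is contained in \cite[Theorem 4.9]{DW1}.

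\begin{lem}\label{unif}
A system $Y$ is uniform if and only if there is a continuous map $\pi$ from $Y$ onto a compact metric space whose fibers are invariant and uniquely ergodic.
\end{lem}

\begin{proof}
If $Y$ is uniform, let $\pi(y)$ be the limit of the empirical measures of $y$. This map is continuous and constant on orbits. An invariant measure $\lambda$ on the fiber over $\nu$ satisfies $\int f\,d\lambda=\lim\int\A_nf\,d\lambda=\int f\,d\nu$.

Conversely, let $\nu_y$ be the invariant measure of the fiber of $y$. Suppose $y_i\to y$ and $n_i\to\infty$. All limit points of $\nu_{y_i}$, and of the empirical measures of $y_i$ along $F_{n_i}$, are invariant and carried by the fiber of $y$, so they equal $\nu_y$. By compactness, $\A_nf(y)-\int f\,d\nu_y\to0$ uniformly.
\end{proof}

A uniform system is \emph{strictly uniform} if these fibers are minimal. The first part of the following definition is taken from \cite{DW2}.

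\begin{defn}
Let $\K\subset\Me(X)$ be a Borel set with $\xi(\K)=1$. A model $Y$ of $\mu$ is \emph{pure} (with respect to $\K$) if there is a measurable bijection from $\Me(Y)$ onto a set $\K'\subset\K$ with $\xi(\K')=1$ which sends every measure to an isomorphic one. It is \emph{pure up to a fixed point} if this holds after one Dirac measure is deleted from $\Me(Y)$.
\end{defn}

The subgroups of $G$ form a closed set $\Sub(G)\subset\{0,1\}^G$, on which $G$ acts by conjugation. For an invariant measure $\nu$, let $\theta_\nu\in\M(\Sub(G))$ be the distribution of $G_x$. For $\theta',\theta\in\M(\Sub(G))$ we write $\theta'\le\theta$ if these measures have an invariant coupling carried by $\{(H',H):H'\subset H\}$.

\begin{defn}
An ergodic measure $\nu$ has \emph{majorizing stabilizers} if $\theta'\le\theta_\nu$ for every invariant measure $\theta'$ carried by the closed support of $\theta_\nu$.
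\end{defn}

Here is our main result.

\begin{thm}\label{main}
Let $(X,\mu)$ be a measure-preserving action of $G$, and let $\K\subset\Me(X)$ be a Borel set with $\xi(\K)=1$. The following are equivalent:
\begin{enumerate}
\item $\mu$ has a uniform model;
\item $\xi$-almost every ergodic measure has majorizing stabilizers;
\item $\mu$ has a zero-dimensional strictly uniform model which is pure up to a fixed point.
\end{enumerate}
If the action is free, then $\mu$ has a zero-dimensional strictly uniform model which is pure and in which all stabilizers are trivial.
\end{thm}

Three examples show what condition (2) means.

\begin{exam}
The condition holds whenever $\supp(\theta_\nu)$ is uniquely ergodic. This covers free actions and all actions of abelian groups, where $\theta_\nu$ is a Dirac measure. It also covers all actions of groups with countably many subgroups, such as polycyclic groups, where $\theta_\nu$ is carried by a finite conjugacy class.
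\end{exam}

\begin{exam}
(Compare \cite{GW}.) Let $G=L\rtimes\Z$ be the lamplighter group, $L=\bigoplus_\Z\Z/2\Z$. It acts on $[-1,1]^\Z$ by sign changes and shifts. Let $\nu$ be the uniform Bernoulli measure on $\{-1,0,1\}^\Z$. Almost surely, $G_x$ consists of the elements of $L$ supported on the zeros of $x$. So the normal subgroup $L$ lies in $\supp(\theta_\nu)$, while almost no stabilizer contains it. The condition fails.
\end{exam}

\begin{exam}
Keep the same group. Fix an irrational $\alpha$ and a closed nowhere dense set $C\subset\R/\Z$ of positive measure. Let $Y$ consist of the pairs $(t,x)$ with $|x_n|=\mathsf{dist}(t+n\alpha,C)$ for all $n$. The shift rotates $t$ by $\alpha$, and $L$ fixes $t$. This system is uniquely ergodic, because $t$ must be uniformly distributed and the signs must be independent and fair. Hence its measure $\nu$ has majorizing stabilizers. Yet $\supp(\theta_\nu)$ is not uniquely ergodic: it contains the trivial subgroup, although $\nu$ is not free.
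\end{exam}

We will need the following standard \emph{coloring fact}. Let $s\in G$ act without fixed points on a standard Borel space. Call a partially defined function $\kappa$ with values in $\{1,2,3\}$ \emph{$s$-proper} if $\kappa(sx)\ne\kappa(x)$ whenever both sides are defined. Every $s$-proper Borel function on a Borel subset extends to an $s$-proper Borel function on the whole space. Indeed, split the remaining points into countably many Borel sets $U$ with $sU\cap U=\emptyset$. Treat these sets in turn, giving each point the least color not yet used by its two neighbors. In a zero-dimensional system finitely many clopen sets suffice, so the same holds for continuous functions on clopen sets.

\subsection{Patching along minimal cuts}

Let $\Lambda$ be a finite alphabet. The group acts on $\Lambda^G$ by $(gy)(h)=y(hg)$. A \emph{test} is a function $b:\Lambda^G\to\{0,1\}$, given together with a finite set $E\ni e$ of coordinates which determine it. Then $b_g(y)=b(gy)$ depends only on $y|_{Eg}$. If $b_g(y)=1$, we say that $y$ has a \emph{flaw} at $g$. For finite $F\subset G$ put
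$$
b(y,F)=\sum_{g\in F}b_g(y),\quad \bar F=\{g:Eg\cap F\neq\emptyset\},\quad F^\circ=\{g:Eg\subset F\},
$$
and $\partial F=\bar F\setminus F^\circ$. Thus $F^\circ\subset F\subset\bar F$ and $|\partial F_n|/|F_n|\to0$.

\begin{defn}
A point $y$ is \emph{$\delta$-stable on $F$} if $b(y,\bar D)\le|\partial D|+\delta|D|$ for all $D\subset F$. It is \emph{$\delta$-stable} if this holds for every finite $F$.
\end{defn}

Stability on $F$ is a clopen condition. The $\delta$-stable points form a closed invariant set. Taking $D=F_n$, we see that every invariant measure $\lambda$ on this set satisfies
\begin{equation}\label{dens}
\int b\,d\lambda\le\delta.
\end{equation}

Let $[y,p]_T$ denote the point equal to $p$ on $T\subset G$ and to $y$ elsewhere. The next lemma chooses a set $T$ on which it pays to overwrite $y$ by $p$. The choice is canonical, so it respects any symmetry common to $y$ and $p$. This is why it can replace tilings in non-free actions. The underlying lattice property of minimizers of submodular functions is classical, see \cite{T}.

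\begin{lem}\label{hull}
Fix a test and $\delta\ge0$. To all $y,p\in\Lambda^G$ one can assign a set $T=T_\delta(y,p)\subset G$, depending only on the positions of their flaws, so that $T_\delta(gy,gp)=Tg^{-1}$, the set $\{(y,p):e\in T\}$ is open, and $y'=[y,p]_T$ satisfies, for every finite $F$,
\begin{enumerate}[(a)]
\item $b(y',\bar F)\le b(p,F^\circ)+|\partial F|+\delta|F|$,
\item $b(y',\bar F)+\delta|T\cap F|\le b(y,F^\circ)+|\partial F|$.
\end{enumerate}
If $p$ has no flaws, we write $T_\delta(y)$ for $T$. Then $y'$ is $\delta$-stable, and for $\delta'>\delta$:
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item if $\tilde y=y$ off $T_\delta(y)$, then $T_{\delta'}(\tilde y)\subset T_\delta(y)$;
\item if $y$ is $\delta$-stable on $F$, then $(\delta'-\delta)\,|T_{\delta'}(y)\cap F|\le2|\partial F|$.
\end{enumerate}
\end{lem}

\begin{proof}
For any $T\subset G$ let
$$
c_g(T)=b_g(y)+(1-b_g(y))\one[Eg\cap T\ne\emptyset]-(1-b_g(p))\one[Eg\subset T].
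$$
This equals $b_g(y)$ if $Eg$ misses $T$, equals $b_g(p)$ if $Eg\subset T$, and equals $1$ otherwise. So $b_g([y,p]_T)\le c_g(T)$. For a finite set $D$ disjoint from $T$ let
$$
\Delta(T,D)=\sum_{g\in\bar D}\bigl(c_g(T\cup D)-c_g(T)\bigr)+\delta|D|.
$$
The terms with $g\notin\bar D$ would vanish, so $\Delta(T,D\sqcup D')=\Delta(T,D)+\Delta(T\cup D,D')$. For $g\in\bar D$, adding $D$ to $T$ raises the two indicators in $c_g$ by $\one[Eg\cap T=\emptyset]$ and $\one[Eg\setminus D\subset T]$, respectively. Hence $\Delta(T,D)$ is nonincreasing in $T$.

Call $T$ \emph{saturated} if $\Delta(T,D)\ge0$ for all finite $D$ disjoint from $T$. The set $G$ is saturated. If $T_1,T_2$ are saturated and $D$ misses $T=T_1\cap T_2$, then
\begin{align*}
\Delta(T,D)&=\Delta(T,D\cap T_2)+\Delta(T\cup(D\cap T_2),D\setminus T_2)\\
&\ge\Delta(T_1,D\cap T_2)+\Delta(T_2,D\setminus T_2)\ge0.
\end{align*}
Moreover, the triples $(y,p,T)$ with $T$ saturated form a compact set. So there is a smallest saturated set, which we take for $T=T_\delta(y,p)$. Equivariance is clear. The set $\{(y,p):e\notin T\}$ is a projection of a compact set, hence closed.

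We claim that
\begin{equation}\label{inner}
\Delta(T\setminus D,D)\le0\quad\text{for every finite }D\subset T.
\end{equation}
Choose $D_0\subset D$ minimizing $\Delta(T\setminus D,D_0)$ and put $T'=(T\setminus D)\cup D_0$. For finite $D'$ disjoint from $T'$ we have
$$
\Delta(T',D')\ge\Delta(T',D'\cap T)+\Delta(T,D'\setminus T)\ge0,
$$
by the choice of $D_0$ and the saturation of $T$. So $T'$ is saturated, which forces $D_0=D$. Comparing with the empty set gives \eqref{inner}.

The inequalities $\Delta(T,F\setminus T)\ge0$ and $\Delta(T\setminus F,T\cap F)\le0$ give
\begin{gather*}
\sum_{g\in\bar F}c_g(T)\le\sum_{g\in\bar F}c_g(T\cup F)+\delta|F|,\\
\sum_{g\in\bar F}c_g(T)+\delta|T\cap F|\le\sum_{g\in\bar F}c_g(T\setminus F).
\end{gather*}
For $g\in F^\circ$ we have $c_g(T\cup F)=b_g(p)$ and $c_g(T\setminus F)=b_g(y)$. This proves (a) and (b), and (a) gives the stability of $y'$ when $p$ has no flaws.

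Saturation of $T$ involves $b_g(y)$ only when $Eg$ misses $T$, and it persists when $\delta$ is increased. This proves (c).

For (d), let $T=T_{\delta'}(y)$ and $D=T\cap F$. If $g\in\bar D\cap F^\circ$, then $c_g(T\setminus D)=b_g(y)$ and $c_g(T)=\one[g\in\partial D]$. All other $g\in\bar D$ lie in $\partial F$. So \eqref{inner} gives
\begin{align*}
\delta'|D|\le\sum_{g\in\bar D}\bigl(c_g(T\setminus D)-c_g(T)\bigr)&\le b(y,\bar D)-|\partial D|+2|\partial F|\\
&\le\delta|D|+2|\partial F|.\qedhere
\end{align*}
\end{proof}

Integrating (b) with $F=F_n$, we obtain, for every invariant measure $\lambda$,
\begin{equation}\label{small}
\delta\,\lambda\{y:e\in T_\delta(y)\}\le\int b\,d\lambda.
\end{equation}

\subsection{Processes without flaws}

A \emph{process} on $(X,\mu)$ is a measurable equivariant map $u:X\to\Lambda^G$, and its \emph{law} is $u_*\mu$. Processes correspond to arbitrary measurable functions $X\to\Lambda$, through $x\mapsto u(x)(e)$. The distance $d(u,v)=\mu\{x:u(x)(e)\ne v(x)(e)\}$ is complete. We fix processes $P_m$, $m\ge1$, whose associated partitions of $X$ increase and generate the sigma-algebra.

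In this subsection $\mu$ is ergodic and has majorizing stabilizers. The next lemma is the only place in the construction where the latter assumption is used.

\begin{lem}\label{paint}
Let $u$ be a process and $b$ a test with $\int b(u)\,d\mu<t$. There is a process $p$ such that $b(p,F_n)\le2t|F_n|$ almost everywhere, for all sufficiently large $n$.
\end{lem}

\begin{proof}
We first make the stabilizers continuous. For each $s\in G$ let $\kappa_s:X\to\{0,1,2,3\}$ vanish exactly at the fixed points of $s$ and be $s$-proper elsewhere. Let $B$ be the closed support of the joint law of all the processes $P_m$ and $\kappa_s$. This is a zero-dimensional model of $\mu$. Almost every $z\in B$ satisfies one of two closed conditions: either $\kappa_s(e)=0$ and $sz=z$, or $0\ne\kappa_s(e)\ne\kappa_s(s)$. Hence every $z\in B$ does. Thus $z\mapsto G_z$ is continuous on $B$, and so it takes values in $\supp(\theta_\mu)$.

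Let $\beta\in\M(B)$. We claim that some continuous equivariant map $q:B\to\Lambda^G$ satisfies $\int b(q)\,d\beta<t$. We have $\theta_\beta\le\theta_\mu$. Extending the coupling relatively independently, we obtain an invariant measure $\lambda$ on $B\times X$ with marginals $\beta$ and $\mu$, under which $G_z\subset G_x$ almost surely.

The orbit relation of any measure-preserving action of $G$ is, up to a null set, an increasing union of Borel equivalence relations with finite classes \cite{OW,CFW}. Take one of these relations on $(B,\beta)$, with classes $C(z)$, for which $B'=\{z:Ez\subset C(z)\}$ satisfies
$$
\beta(B\setminus B')<t-\int b(u)\,d\mu.
$$
Any function $\ell:C\to\Lambda$ on a class $C$ has the cost $\sum_{z\in C\cap B'}b\bigl((\ell(gz))_{g\in E}\bigr)$. Choose in a Borel way a function of least cost on each class, and let $q$ be the resulting process on $(B,\beta)$. When $G_z\subset G_x$, the function $gz\mapsto u(gx)(e)$ is well defined, so it competes in this minimum. Therefore
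$$
\int_{B'}b(q)\,d\beta\le\int\frac1{|C(z)|}\sum_{gz\in C(z)}b(u(gx))\,d\lambda(z,x)=\int b(u)\,d\mu.
$$
Here we used twice that averaging over the classes of a finite subrelation of the orbit relation preserves integrals. On $B\times X$ the classes are $\{(gz,gx):gz\in C(z)\}$, and they project bijectively onto $C(z)$. It follows that $\int b(q)\,d\beta<t$. Approximating the partition of $q$ by a clopen one proves the claim.

By compactness of $\M(B)$, finitely many continuous maps $q_1,\dots,q_r$ serve all measures $\beta$. Then, for all large $n$,
$$
\min_i b(q_i(z),F_n)<t|F_n|\quad\text{for every }z\in B.
$$
Otherwise some limit of empirical measures would be served by none of the $q_i$.

Now let $p_1=q_1$ and $p_i=[p_{i-1},q_i]_T$ with $T=T_0(p_{i-1},q_i)$. These maps are Borel and equivariant. Lemma \ref{hull} (a) and (b) give, by induction,
$$
b(p_i,\bar F)\le i|\partial F|+\min_{j\le i}b(q_j,F^\circ).
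$$
So $p=p_r$, viewed as a process on $(X,\mu)$, is as required.
\end{proof}

\begin{cor}\label{flawless}
Let $u$ be a process with law $\nu$, let $\U\subset\M(\Lambda^G)$ be a neighborhood of $\nu$, and let $\eps>0$. There are a test $b$, a number $\delta>0$ and a process $p$ such that:
\begin{enumerate}
\item every invariant $\lambda$ with $\int b\,d\lambda\le2\delta$ belongs to $\U$;
\item $\int b\,d\nu<\eps\delta$;
\item almost surely, $p$ has no flaws.
\end{enumerate}
\end{cor}

\begin{proof}
Choose $\delta>0$ and a function $f:\Lambda^G\to\R^N$ of finitely many coordinates, with $\|f\|\le1$ and $\int f\,d\nu=0$, so that $\|\int f\,d\lambda\|\le5\delta$ implies $\lambda\in\U$. For large $n_0$, the test $b'=\one[\|\A_{n_0}f\|>\delta]$ has $\int b'\,d\nu<\delta$. Let $p$ come from Lemma \ref{paint}, applied to $b'$ and $t=\delta$. Put $b=\one[\A_nb'>2\delta]$. For large $n$ both (2) and (3) hold. If $\int b\,d\lambda\le2\delta$, then $\int b'\,d\lambda\le4\delta$, and so $\|\int f\,d\lambda\|\le5\delta$.
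\end{proof}

\section{Pure models and stabilizers; the construction}\label{sec3}

\subsection{Modeling a single ergodic measure}

\begin{thm}\label{erg}
An ergodic measure $\mu$ has a uniquely ergodic model if and only if it has majorizing stabilizers. In this case it has a zero-dimensional strictly ergodic model.
\end{thm}

\begin{proof}
Let $Y$ be a uniquely ergodic model. The set
$$
\{(H,y)\in\supp(\theta_\mu)\times Y:H\subset G_y\}
$$
is closed and invariant. Its first projection is closed and has full measure $\theta_\mu$, so it equals $\supp(\theta_\mu)$. Any invariant measure $\theta'$ on $\supp(\theta_\mu)$ therefore lifts to this set. The second marginal of the lift is the unique invariant measure of $Y$, and the distribution of $(H,G_y)$ shows that $\theta'\le\theta_\mu$.

Now assume that $\mu$ has majorizing stabilizers. Points of the model will have rows $y_m\in\Lambda_m^G$, $m\ge1$, where $\Lambda_m$ is the product of $\Lambda_1,\dots,\Lambda_{m-1}$ and the alphabet of $P_m$. For $k<m$ let $y_m[k]\in\Lambda_k^G$ be the $k$th component of $y_m$. Stability will control the statistics of row $m$, and each earlier row $y_k$ will be forced to stay close to its copy $y_m[k]$. Fix $\eps_m=2^{-m}$ and finite sets $K_m$ increasing to $G$.
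\smallskip

{\bf The inductive data.} After step $n$ we will have the following objects.
\begin{enumerate}
\item For each $k\le n$: a test $b_k$ on $\Lambda_k^G$, a number $\delta_k>0$, and a process $p_k$ without flaws for this test. We put $\delta_{k,j}=(2-\frac1j)\delta_k$ and write $T_{k,j}(y)$ for the set $T_{\delta_{k,j}}(y)$ defined by $b_k$. Stability in $\Lambda_k^G$ always refers to $b_k$.
\item For $k<j\le n$: block codes (continuous equivariant maps) $V_{k,j}$ from $\Lambda^G_{k+1}\times\dots\times\Lambda^G_j$ to $\Lambda_k^G$, such that for $j>k+1$,
$$
V_{k,j}(y)=V_{k,j-1}(y)\quad\text{off }T_{k,j-1}(V_{k,j-1}(y)).
$$
Here each code reads only the relevant rows of the tuple $y$.
\end{enumerate}
These objects are never changed later. Call a tuple $y=(y_1,\dots,y_j)$ \emph{coherent} if
$$
y_k=V_{k,j}(y)\quad\text{off }T_{k,j}(V_{k,j}(y)),\qquad\text{for all }k<j.
$$
Let $\Gamma_j$ be the closure of the invariant set of coherent $j$-tuples. By (2) and Lemma \ref{hull} (c), $T_{k,j}(V_{k,j}(y))\subset T_{k,j-1}(V_{k,j-1}(y))$ for $j>k+1$. Hence \emph{initial segments of coherent tuples are coherent}. We will also have:
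\begin{enumerate}
\setcounter{enumi}{2}
\item Processes $w_1^n,\dots,w_n^n$ such that, almost surely, they form a coherent tuple and each $w_k^n$ is $\delta_{k,n}$-stable.
\end{enumerate}
\smallskip

{\bf Step $m$: the codes.} Let $u_m=(w_1^{m-1},\dots,w_{m-1}^{m-1},P_m)$. This is a process with alphabet $\Lambda_m$, and we denote its law by $\nu_m$. We will choose the codes $V_{k,m}$ and a neighborhood $\U_m$ of $\nu_m$ so that
\begin{equation}\label{control}
\lambda\{y_k(e)\ne y_m[k](e)\}<\eps_m\qquad(k<m)
\end{equation}
for every $\lambda\in\M(\Gamma_m)$ whose last marginal lies in $\U_m$. For $m=1$ there is nothing to do.

Let $k<m-1$. The open set $\{v:e\in T_{k,m-1}(v)\}$ is an increasing union of clopen sets $O_r$. The sets $L_k^r(v)=\{g:gv\in O_r\}$ increase with $r$ to $T_{k,m-1}(v)$. Define
\begin{gather*}
V^r_{k,m}(y)=\bigl[v,\,y_m[k]\bigr]_{L_k^r(v)},\quad\text{where }v=V_{k,m-1}(y),\\
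V^r_{m-1,m}(y)=y_m[m-1].
\end{gather*}
For each $r$ these are block codes satisfying (2), and they determine a set $\Gamma_m^r$.

Suppose that no choice of $r$ and $\U_m$ works. Then there are measures $\lambda_r\in\M(\Gamma^r_m)$ which violate \eqref{control} and whose last marginals tend to $\nu_m$. For equivariant functions $v,v'$ of $y$, possibly depending on $r$, write $v\approx v'$ if $\lambda_r\{v(e)\ne v'(e)\}\to0$. By invariance, $v$ and $v'$ then agree on any fixed finite set with probability tending to $1$. In particular, fixed block codes preserve this relation. Put $\hat y_k=y_m[k]$. We reach a contradiction by proving that $y_k\approx\hat y_k$, by downward induction on $k<m$.

We first show that
\begin{equation}\label{first}
V^r_{k,m}(y)\approx\hat y_k.
\end{equation}
For $k=m-1$ this is an equality. For smaller $k$, the inductive hypothesis gives
$$
v=V_{k,m-1}(y)\approx\hat v=V_{k,m-1}(\hat y_{k+1},\dots,\hat y_{m-1}).
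$$
Fix $s$. If $r\ge s$ and $V^r_{k,m}(y)(e)\ne\hat y_k(e)$, then $e\notin L_k^s(v)$ and $v(e)\ne\hat y_k(e)$. This is a clopen condition on $(v,\hat y_k)$. As $r\to\infty$, its probability tends to
$$
\nu_m\{e\notin L_k^s(\hat v),\ \hat v(e)\ne\hat y_k(e)\}.
$$
As $s\to\infty$, this number tends to $\nu_m\{e\notin T_{k,m-1}(\hat v),\ \hat v(e)\ne\hat y_k(e)\}$. The limit is zero, because $(w_1^{m-1},\dots,w^{m-1}_{m-1})$ is coherent. This proves \eqref{first}.

Next, $\hat y_k$ is $\delta_{k,m-1}$-stable $\nu_m$-almost surely. Fix a finite set $F\neq\emptyset$. By \eqref{first}, $V^r_{k,m}(y)$ is $\delta_{k,m-1}$-stable on $F$ with $\lambda_r$-probability tending to $1$. For a coherent tuple, Lemma \ref{hull} (d) shows that this stability implies
$$
|\{g\in F:y_k(g)\ne V^r_{k,m}(y)(g)\}|\le\frac{2|\partial F|}{\delta_{k,m}-\delta_{k,m-1}}.
$$
The implication is a clopen condition on $y$, so it holds throughout $\Gamma_m^r$. By invariance,
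$$
\limsup_{r\to\infty}\lambda_r\{y_k(e)\ne V^r_{k,m}(y)(e)\}\le\frac{2|\partial F|}{(\delta_{k,m}-\delta_{k,m-1})|F|}.
$$
Letting $F$ run through the F\o lner sequence, we get $y_k\approx V^r_{k,m}(y)\approx\hat y_k$, as required.

Thus we can fix codes and a neighborhood satisfying \eqref{control}. We shrink $\U_m$ so that any two of its members differ by less than $\eps_m$ on every set determined by the coordinates in $K_m$.
\smallskip

{\bf Step $m$: the processes.} Corollary \ref{flawless}, applied to $u_m$, $\U_m$ and $\eps_m$, provides $b_m$, $\delta_m$ and $p_m$. For $k=m,m-1,\dots,1$ in turn, put
$$
w_k^m=[v_k,p_k]_{T_{k,m}(v_k)},
$$
where $v_m=u_m$ and $v_k=V_{k,m}(w^m_{k+1},\dots,w^m_m)$ for $k<m$. Then (3) holds by Lemma \ref{hull}. By \eqref{small}, $d(w_m^m,u_m)<\eps_m$. By \eqref{dens}, the law of $w^m_m$ lies in $\U_m$. So \eqref{control} applies to the law of the new tuple. Since $u_m[k]=w_k^{m-1}$, it gives
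$$
d(w_k^m,w_k^{m-1})<2\eps_m\qquad(k<m).
$$

{\bf The limit.} For each $k$, the processes $w_k^m$ converge almost surely to a process $w_k$. We have $d(w_m,u_m)\le3\eps_m$, so a component of $w_m$ is within $3\eps_m$ of $P_m$. Hence $w=(w_k)_{k\ge1}$ generates the sigma-algebra, and its law is isomorphic to $\mu$. Let $Y$ be the closed support of this law.

Closed conditions pass to almost sure limits and then to the support. So for every $y\in Y$ and every $m$, the row $y_m$ is $2\delta_m$-stable and $(y_1,\dots,y_m)\in\Gamma_m$. Consequently, every $\lambda\in\M(Y)$ has its $m$th marginal in $\U_m$ and satisfies \eqref{control}.

Consider a cylinder determined by the first $l$ rows over a finite set $F$. Take $m>l$ with $F\subset K_m$. Replacing each $y_k$ by $y_m[k]$ in the definition of the cylinder changes its measure by at most $l|F|\eps_m$. So any two measures in $\M(Y)$ differ on this cylinder by at most $(2l|F|+1)\eps_m$. Letting $m\to\infty$, we see that $Y$ is uniquely ergodic. Its measure has full support, so $Y$ is minimal.
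\end{proof}

\subsection{An attracting model of a free ergodic measure}

To avoid the added fixed point, we need a strictly ergodic system on which other systems can accumulate. In \cite{DW2} this role is played by Lehrer's topologically mixing model \cite{L}. We build a substitute which works for all amenable groups.

Enumerate $G\setminus\{e\}=\{s_1,s_2,\dots\}$. Let $\X=\prod_{k\ge1}(\{1,2,3\}\times\{0,1\})^G$, and write the $k$th row of a point as $(\kappa_k,a_k)$. Every zero-dimensional system embeds in $\X$ by means of the rows $a_k$. Let $Z_l$ consist of the points with $\kappa_k(s_kg)\ne\kappa_k(g)$ for all $g\in G$ and $k\le l$, and let $Z=\bigcap_l Z_l$. All stabilizers in $Z$ are trivial (freeness is enforced in a similar way in \cite{W}). An equivariant map into $Z$ is the same thing as a sequence of $s_k$-proper functions $\kappa_k$ and arbitrary binary functions $a_k$ on its domain.

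\begin{thm}\label{anchor}
Every free ergodic measure $\mu$ has a strictly ergodic model $Y_0\subset Z$ with the following property. For each neighborhood $W$ of $Y_0$ in $\X$ there is $l$ such that every zero-dimensional system in which $s_1,\dots,s_l$ have no fixed points admits a continuous equivariant map into $W$.
\end{thm}

\begin{proof}
{\bf A copy of $\mu$ with full support.} Consider the space of measurable equivariant maps $\phi:X\to Z$, with a complete metric for convergence in measure. It is nonempty by the coloring fact. Let $(U_j)$ list the nonempty clopen subsets of $Z$. Let $(D_j)$ list a dense family of measurable subsets of $X$, each infinitely often. Define the open sets
\begin{align*}
\mathcal O_j&=\{\phi:\mu(\phi^{-1}U_j)>0\},\\
\mathcal O'_j&=\{\phi:\mu\{a_k\ne\one_{D_j}\}<1/j\text{ for some }k\ge j\}.
\end{align*}
Any map in $\bigcap_j\mathcal O_j'$ is an isomorphism onto its law. Each $\mathcal O'_j$ is dense, because we may overwrite a remote row.

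Each $\mathcal O_j$ is dense as well. Indeed, $U_j$ contains all points which agree with some $z\in Z$ in the first $m$ rows over a finite set $F$. Let $F'=\{e,s_1^{\pm1},\dots,s_m^{\pm1}\}F$. By freeness, there is a set $D$ of arbitrarily small positive measure whose translates $gD$, $g\in F'$, are disjoint. In the first $m$ rows, assign the symbol $z(g)$ to $gD$ for $g\in F$, keep a given map outside $F'D$, and complete by the coloring fact.

By Baire's theorem, some $\phi_0$ lies in all these sets. Its law $\bar\mu$ is isomorphic to $\mu$ and has full support in $Z$.
\smallskip

{\bf Contracting maps.} We claim that for every neighborhood $\U$ of $\bar\mu$ in $\M(Z)$ and every $\eps>0$ there is a continuous equivariant map $R:Z\to Z$, altering only finitely many rows, with
$$
R_*\M(Z)\subset\U\quad\text{and}\quad\bar\mu\{z:(Rz)(e)\ne z(e)\}<\eps.
$$
We use the familiar replacement of bad blocks by good ones, as in \cite{DW2}.

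Arguing as for $b'$ in Corollary \ref{flawless}, we find $0<t<\eps/3$ and a test $b$ on the first $m$ rows, for some $m$, such that $\int b\,d\bar\mu<t^2$ and such that $\int b\,d\lambda\le3t$ implies $\lambda\in\U$. Enlarge its window $E$ to contain $s_1^{\pm1},\dots,s_m^{\pm1}$.

By \cite[Theorem 3.13 and its proof]{KS}, a zero-dimensional system with trivial stabilizers has finitely many clopen sets $B_i$ and finite sets $S_i\subset G$, as nearly invariant as we wish, such that the sets $gB_i$ ($g\in S_i$) are all disjoint and their union has measure greater than $1-t$ for every invariant measure. Take such towers in $Z$ with $|S_i^{\circ\circ}|>(1-t)|S_i|$.

Averaging over $\bar\mu$, we find $z_i\in Z$ with $b(z_i,S_i)\le t|S_i|$. For $z\in B_i$, put $z^*=z$ if $b(z,S_i)\le t|S_i|$, and $z^*=z_i$ otherwise. In the first $m$ rows define
$$
R(gz)(e)=z^*(g)\qquad(z\in B_i,\ g\in S_i^\circ).
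$$
The partial colorings so obtained are proper, because $s_k^{\pm1}S_i^\circ\subset S_i$ for $k\le m$. Extend them by the coloring fact, extend the binary functions by zero, and leave the other rows unchanged.

For $z\in B_i$ and $g\in S_i^{\circ\circ}$ we have $b(R(gz))=b_g(z^*)$. Thus $\int b\circ R\,d\lambda\le3t$ for every invariant $\lambda$. By Markov's inequality, the parts of the towers over the points with $b(z,S_i)>t|S_i|$ have total measure $\bar\mu$ less than $t$. So $\bar\mu\{(Rz)(e)\ne z(e)\}<3t$, and the claim follows.
\smallskip

{\bf The limit.} We choose such maps $R_1,R_2,\dots$ inductively, and put $Q_n=R_1\circ\dots\circ R_n$ and $\phi_n=Q_n\circ\phi_0$. Since $Q_n$ alters finitely many rows, $\phi_n\in\mathcal O'_n$. If $U_n$ meets $Q_n(Z)$, then also $\phi_n\in\mathcal O_n$, because $\bar\mu$ has full support. Choose a closed ball around $\phi_n$, of radius less than $2^{-n}$, contained in the previous ball, in $\mathcal O'_n$, and in $\mathcal O_n$ if $U_n$ meets $Q_n(Z)$. By the claim and the continuity of $Q_n$, we can choose $R_{n+1}$ so that $\phi_{n+1}$ lies in the interior of this ball and $(Q_{n+1})_*\M(Z)$ has diameter less than $2^{-n}$.

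Let $\phi=\lim\phi_n$, and let $Y_0$ be the decreasing intersection $\bigcap_n Q_n(Z)$. Since $\M(Y_0)\subset(Q_n)_*\M(Z)$ for all $n$, the system $Y_0$ is uniquely ergodic. It carries $\phi_*\mu$, which is isomorphic to $\mu$. If $U_n$ meets $Y_0$, then $\phi\in\mathcal O_n$. So this measure has full support in $Y_0$, and $Y_0$ is strictly ergodic.

Finally, let $W\supset Y_0$ be open, and take $n$ with $Q_n(Z)\subset W$. The function $z\mapsto(Q_nz)(e)$ extends continuously to $\X$, since $Z$ is a retract of the Cantor set $\X$. So $Q_n$ extends to a continuous equivariant self-map of $\X$. By compactness, this extension sends $Z_l$ into $W$ for some $l$. By the coloring fact, each system in the statement maps continuously and equivariantly into $Z_l$.
\end{proof}

\subsection{Modeling a non-ergodic measure}

The next lemma collects models of single measures into compact pieces. A related regularity argument is applied to supports in \cite{DW2}. Here we apply it to a measurable choice of entire models.

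\begin{lem}\label{pieces}
Let $\mathcal Z$ be a zero-dimensional system and $\mathcal L\subset\Me(X)$ a Borel set. Suppose that $\xi$-almost every $\nu\in\mathcal L$ has a strictly ergodic model contained in $\mathcal Z$. Then there are at most countably many disjoint compact sets $C_n\subset\mathcal L$, covering $\mathcal L$ up to a null set, and zero-dimensional strictly uniform systems $Y_n\subset C_n\times\mathcal Z$ whose fiber over each $\nu\in C_n$ is a strictly ergodic model of $\nu$. Moreover, $Y_n$ carries a measure isomorphic to $\int_{C_n}\nu\,d\xi$.
\end{lem}

\begin{proof}
Consider the triples $(\nu,Y,\rho)$ in which $Y$ is a subsystem of $\mathcal Z$ and $\rho$ is an invariant measure on $X\times Y$ with first marginal $\nu$. With the weak-star and Hausdorff topologies they form a compact metric space. Impose three conditions:
\begin{itemize}
\item for every $f\in C(\mathcal Z)$, the oscillation of $\A_nf$ on $Y$ tends to zero;
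\item $\rho(X\times U)>0$ for every clopen set $U$ which meets $Y$;
\item every continuous function of either coordinate is a limit in $L^2(\rho)$ of continuous functions of the other.
\end{itemize}
These conditions are Borel, since countable dense families of functions suffice. They say that $Y$ is strictly ergodic and that $\rho$ is the graph joining of an isomorphism.

By the Jankov--von Neumann theorem \cite[Theorems 18.1 and 21.10]{K}, a Borel relation has a universally measurable selector on its projection. So we have a $\xi$-measurable choice $\nu\mapsto(Y_\nu,\rho_\nu)$, defined almost everywhere on $\mathcal L$.

The space $\M(X)$ has a countable base of sets with $\xi$-null boundaries. Deleting these boundaries leaves a zero-dimensional set of full measure. By Lusin's theorem, we can therefore exhaust $\mathcal L$, up to a null set, by disjoint compact zero-dimensional sets $C_n$ on which $\nu\mapsto Y_\nu$ is continuous. Then
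$$
Y_n=\{(\nu,y):\nu\in C_n,\ y\in Y_\nu\}
$$
is compact and zero-dimensional, and it is strictly uniform by Lemma \ref{unif}. Regard $\rho_\nu$ as a measure on $X\times Y_n$. Under $\int_{C_n}\rho_\nu\,d\xi$, either coordinate almost surely determines $\nu$, and hence determines the other coordinate. This gives the last assertion.
\end{proof}

The pieces are joined as in \cite{DW2}, by letting them accumulate on one fiber.

\begin{lem}\label{join}
Let $Y_0$ be a uniquely ergodic subsystem of a zero-dimensional system $\mathcal Z$. Let $Y_1,Y_2,\dots$ be zero-dimensional uniform systems with continuous equivariant maps $\psi_n:Y_n\to\mathcal Z$. Suppose that each neighborhood of $Y_0$ contains $\psi_n(Y_n)$ for all but finitely many $n$. Then some zero-dimensional uniform system is a disjoint union of conjugate copies of $Y_0,Y_1,\dots$. It is strictly uniform if all these systems are.
\end{lem}

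\begin{proof}
Let $Y^+$ be the one-point compactification of $\bigsqcup_{n\ge1}Y_n$, with $\infty$ a fixed point. The set
$$
(Y_0\times\{\infty\})\cup\bigcup_{n\ge1}\{(\psi_n(y),y):y\in Y_n\}
$$
is closed and invariant in $\mathcal Z\times Y^+$. The maps $\pi_n$ given by Lemma \ref{unif} combine into a continuous map from this set onto the one-point compactification of $\bigsqcup_{n\ge1}\pi_n(Y_n)$. Its fibers are copies of $Y_0$ and of the fibers of the maps $\pi_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (3) implies (1). Assume (1). Almost every ergodic component of $\mu$ is isomorphic to an ergodic measure of the model. That measure is carried by one uniquely ergodic fiber, so Theorem \ref{erg} gives (2).

Assume (2). By Theorem \ref{erg}, Lemma \ref{pieces} applies with $\mathcal Z=\X$ and $\mathcal L=\K$. Join the resulting pieces by Lemma \ref{join}, taking a single point for both $Y_0$ and its ambient system. This gives (3).

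If the action is free, choose a free measure $\nu_0\in\K$, and let $Y_0$ be its model from Theorem \ref{anchor}. By the same theorem, Lemma \ref{pieces} applies with $\mathcal Z=Z$ and $\mathcal L=\K\setminus\{\nu_0\}$. The pieces $Y_n$ have trivial stabilizers, so $Y_n$ maps into the $\frac1n$-neighborhood of $Y_0$ in $\X$. Lemma \ref{join} produces the pure model.
\end{proof}

\subsection{The exceptional cases}

For $G=\Z$, condition (2) of Theorem \ref{main} always holds, and we can say exactly when the fixed point is needed. Let $\Per(\K)$ be the set of minimal periods of the periodic measures in $\K$. Let $\Per(\mu)$ be the set of those periods which have positive mass under $\xi$.

\begin{thm}\label{integers}
Let $G=\Z$. A pure zero-dimensional uniform model always exists. A pure strictly uniform model exists if and only if
\begin{enumerate}[(i)]
\item $\K$ contains an aperiodic measure, or
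\item there is a finite set $D\subset\Per(\K)$ such that every element of $\Per(\mu)$ has a divisor in $D$.
\end{enumerate}
In that case it can be taken zero-dimensional.
\end{thm}

Case (i), and case (ii) with a single divisor, are due to Downarowicz and Weiss. Their Theorem 3.2, in the version \cite{DW2}, excludes pure models whenever $\K$ is purely periodic and $\Per(\K)$ contains an infinite sequence with no common divisor in $\Per(\K)$. This exception is too wide, as the set of periods $\{2^k,3^k:k\ge1\}$ shows. Also, contrary to a remark there, it does not apply to models which are merely uniform.

\begin{proof}
A nonempty Borel set of measures of period $p$ is Borel isomorphic to a compact zero-dimensional space $C$, so it is modeled by $C\times\Z/p\Z$. In each construction below we set aside the measures modeled by the limit fibers, and use one such piece for each period in $\Per(\mu)$ that still occurs.

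In case (i), treat the aperiodic measures as in the free case of Theorem \ref{main}. For each $l$, the elements $s_1,\dots,s_l$ have no fixed points in all but finitely many periodic pieces. By Theorem \ref{anchor}, these pieces can be included in the application of Lemma \ref{join}.

From now on let $\K$ be purely periodic. In case (ii), set aside one measure of each period $d\in D$, and assign each piece to a divisor $d\in D$ of its period. The pieces assigned to $d$ factor onto $\Z/d\Z$, so Lemma \ref{join} applies with $Y_0=\Z/d\Z$. Take the disjoint union over $d\in D$.

Without (ii), set aside one measure, of period $d$. Let $Y_0\subset(\Z/d\Z)^\Z$ consist of the sequences with $y(n+1)=y(n)+1$ for all but at most one $n$. This system is uniquely ergodic, and its measure has period $d$. Map the piece of period $p$ to the orbit of the periodic repetition of the word $0,1,\dots,p-1$, read modulo $d$. These orbits accumulate only on $Y_0$, so Lemma \ref{join} gives a pure uniform model.

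Finally, suppose that a pure strictly uniform model $(Y,\sigma)$ exists. Its fibers are periodic orbits. The points of a fiber of period $d$ have disjoint open neighborhoods $U_i$, $i\in\Z/d\Z$, such that $\sigma U_i$ meets $U_j$ only if $j=i+1$. The fibers contained in $\bigcup U_i$ fill an open set, and their periods are divisible by $d$. Finitely many such open sets cover $Y$, which gives (ii).
\end{proof}

For non-free actions of other groups we do not characterize when the fixed point can be omitted. The next example shows that, already for $\Z^2$, no criterion in terms of stabilizers exists.

\begin{exam}
Let $t_0=0$ and $t_j=j!$ for $j\ge1$. Given an aperiodic ergodic automorphism $S$, let $\nu_j$ be the action of $\Z^2$ in which $(k,l)$ acts as $S^{k-t_jl}$. Its stabilizer is $\Z(t_j,1)$, whatever $S$ is. Put $\mu=\sum_{j\ge0}2^{-j-1}\nu_j$ and $\K=\{\nu_j:j\ge0\}$.

Let $S$ be the addition of $1$ on the profinite completion $\hat\Z$. Since $t_j\to0$ in $\hat\Z$, the space $\{t_j:j\ge0\}\times\hat\Z$ is a pure zero-dimensional strictly uniform model.

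If $S$ is a Bernoulli shift, there is no such model. In one, by compactness, a sequence of distinct fibers $Y_j$ would accumulate on some fiber $Y_m$. Take a clopen set $U$ with $0<\nu_m(U)<1$. The element $h=(t_m,1)$ fixes $Y_m$ pointwise, so $U\triangle hU$ misses $Y_m$, and eventually misses $Y_j$. For $j\ne m$ this element acts ergodically on $\nu_j$. Hence eventually $\nu_j(U)\in\{0,1\}$, which contradicts $\nu_j(U)\to\nu_m(U)$.
\end{exam}

Amenability cannot be omitted, even for free ergodic actions.

\begin{exam}\label{freegroup}
Let $G$ be the free group on $g_1,g_2,t$. It acts on $\{0,1\}^\Z\times\{\pm1\}$, with the uniform product measure, as follows. The element $t$ shifts the sequence $x$ to the left and keeps the sign. Each $g_i$ keeps $x$, and changes the sign exactly when $x_0=0$. This action is ergodic. Its product $(X,\mu)$ with the Bernoulli action on $\{0,1\}^G$ is ergodic and free. We show that $\mu$ has no uniquely ergodic model.

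Let $\mu_n=\frac1n\sum_{j=0}^{n-1}t^j_*\,\mu(\,\cdot\mid x_0=\dots=x_{n-1}=1)$. These measures are absolutely continuous with respect to $\mu$, and $\|t_*\mu_n-\mu_n\|\le2/n$. They are carried by $\{x_0=1\}$, where $g_1$ and $g_2$ move only the Bernoulli coordinate. So $\langle g_1,g_2\rangle$ preserves $\mu_n$, and its representation on $L^2(\mu_n)$ is a sum of trivial and regular ones. In the regular representation, $g_1+g_1^{-1}+g_2+g_2^{-1}$ has norm $2\sqrt3$ \cite{Ke}. Hence, in $L^2(\mu_n)$,
$$
\|f+f\circ g_1\|^2+\|f+f\circ g_2\|^2\ge(4-2\sqrt3)\|f\|^2.
$$
Transported to a uniquely ergodic model, the measures $\mu_n$ would converge weakly to $\mu$. The inequality would then hold in $L^2(\mu)$ for continuous functions, and so for all functions. It fails when $f$ is the sign multiplied by $\one[x_0=0]$.
\end{exam}

We remark that the null set allowed in the definition of purity is also unavoidable. Let $G=\Z$ and let $\K$ consist of all ergodic measures of entropy zero on $\{0,1\}^\Z$. A pure model with $\K'=\K$ would have topological entropy zero, and by Krieger's generator theorem it would model every ergodic automorphism of entropy zero. Serafin \cite{S} proved that no such system exists.

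\end{document}
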